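\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\wZ}{\widetilde Z}
\numberwithin{equation}{section}

\begin{document}

\title[Rank two sheaves on rational elliptic surfaces]
{Euler characteristics of rank two moduli spaces on rational elliptic
surfaces via modifications along a section}
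\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\section{Introduction}

Minahan, Nemeschansky, Vafa and Warner \cite{MNVW} predicted the Euler
characteristics of the moduli spaces of rank two sheaves on a rational
elliptic surface, and Yoshioka \cite{Y3} proved their prediction.
We first recall the statement.

Let $X\to\PP^1$ be a complex rational elliptic surface with a section $C$
and fiber class $f=-K_X$. As in \cite{Y3}, all fibers are taken to be
irreducible. We write $E_8$ for the lattice $\langle C,f\rangle^\perp$
with the norm $|v|^2=-v^2$. Let $v_0,v_{even},v_{odd}\in E_8$ be any
vectors of norms $0,4,2$. Let $M(c,\Delta)$ be the Gieseker moduli space
of rank two sheaves with $c_1=c$ and $c_2-c_1^2/4=\Delta$, for a general
polarization close to $f$. Put
$$
\wZ_c:=\sum_\Delta\chi(M(c,\Delta))q^{\Delta-1},\qquad
\wZ_\lambda:=\tfrac12(\wZ_{v_\lambda}+\wZ_{v_\lambda+f})
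\quad(\lambda=0,even,odd).
$$
For the spaces $M(0,2n)$, which contain strictly semistable sheaves,
$\chi$ stands for a rational number defined in \cite{Y3} by an explicit
series (see section 4.2). With $P_\lambda$ as in \eqref{eq:P}, Yoshioka's
theorem reads
\begin{equation}\label{eq:main}
\begin{aligned}
-24\eta^{24}\wZ_0&=E_2P_0+
 \left(\theta_3^4\theta_4^4-\tfrac18\theta_2^8\right)(\theta_3^4+\theta_4^4),\\
-24\eta^{24}\wZ_{even}&=\tfrac1{135}E_2P_{even}
 -\tfrac18\theta_2^8(\theta_3^4+\theta_4^4),\\
-24\eta^{24}\wZ_{odd}&=\tfrac1{120}E_2P_{odd}-\tfrac18\theta_2^4E_4.
\end{aligned}
\end{equation}

His proof starts from a count of sheaves on a ruled surface over finite
fields \cite{Y2}. It applies the blow-up formula for Poincar\'e
polynomials \cite{Y1}, and crosses all walls between the ruling and $f$
by means of the theta functions of \cite{GZ}. The Euler characteristics
are then extracted by cancelling a double pole, for one first Chern class
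after another. G\"ottsche \cite{G3} developed this method for other
rational surfaces, and Klemm, Manschot and Wotschke \cite{KMW} carried it
to rank three.

In this paper we deduce \eqref{eq:main} from one linear relation.
Put $B_i=\sum_{k\in\Z+i/2}q^{k^2}$ and
$\Theta_v=\sum_{w\in E_8+v/2}q^{|w|^2}$. By modifying bundles along $C$,
we show that
\begin{equation}\label{eq:intro}
B_i\,\wZ_{v+if+C}-B_{1-i}\,\wZ_{v+if}
=\frac{\Theta_v}{\eta^{24}}\;q\frac{dB_{1-i}}{dq}
\qquad(v\in E_8,\ i=0,1).
\end{equation}
Translations by sections identify so many of the series $\wZ_c$ that
\eqref{eq:intro} determines all of them. It remains only to solve two
linear equations in two unknowns.

Thus no rank two generating function has to be known in advance, on $X$
or on any other surface. We work with Euler characteristics throughout,
and the only enumerative result we quote is G\"ottsche's formula for
Hilbert schemes of points. Unlike \cite{Y3}, we do not obtain Betti
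numbers.

In section 2 we prepare some identities of $q$-series. Section 3 contains
the geometry. In section 4 we solve the equations, and check that the
solution also agrees with the convention of \cite{Y3} for $M(0,2n)$.
This check is a shortened form of a computation in \cite{Y3}, and is not
needed for any actual Euler characteristic.

Several of our tools are versions of known ones. Lemma \ref{lem:wall} is
a form of G\"ottsche's wall-crossing formula \cite[Thm.~4.1]{G3}.
Lemma \ref{lem:hecke} is a weak form of the blow-up formula of \cite{Y1}
and \cite{LQ}. We prove both directly. For the second we use parabolic
structures along a curve and torus actions, as Kapranov does in \cite{K},
where the torus method is credited to Nakajima. Our weights are modelled
on Joyce's functions $\epsilon^\alpha$ \cite{J2}. The idea of determining
a generating function by playing blow-ups against wall-crossing appears,
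for Donaldson invariants, in \cite{G2}. Recently Zhao \cite{Z} used the
blow-up formula along a section of a rational elliptic surface to prove
a conjecture of Choi, van Garrel, Katz and Takahashi.

\vspace{1pc}
{\it Notation.}

We put $\Lambda:=H^2(X,\Z)=\Pic X$, $q:=e^{2\pi\sqrt{-1}\tau}$,
$D:=q\,d/dq$ and $\sgn0:=0$. The Dedekind function $\eta$, the Eisenstein
series $E_2,E_4$ (with constant term 1) and
$$
\theta_2=\sum_{n\in\Z+1/2}q^{n^2/2},\qquad
\theta_3=\sum_{n\in\Z}q^{n^2/2},\qquad
\theta_4=\sum_{n\in\Z}(-1)^nq^{n^2/2}
$$
have argument $\tau$ unless another is shown. We abbreviate
\begin{gather*}
B_0:=\theta_3(2\tau),\quad B_1:=\theta_2(2\tau),\quad
B_2:=\theta_4(2\tau),\quad \ell_i:=D\log B_i,\\
x:=B_0^4,\quad y:=B_1^4,\quad z:=B_2^4,\quad\sqrt{xy}:=B_0^2B_1^2.
\end{gather*}

\section{Preliminaries}

We use the following classical formulas of Jacobi
(see \cite[Chaps.~2, 3]{BB} and \cite[Chap.~4]{CS}):
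\begin{gather}
z=x-y,\quad\theta_2^2=2B_0B_1,\quad\theta_3^2=B_0^2+B_1^2,\quad
\theta_4^2=B_0^2-B_1^2,\label{eq:dup}\\
E_4=\sum_{w\in E_8}q^{|w|^2/2}
=\tfrac12(\theta_2^8+\theta_3^8+\theta_4^8)=x^2+14xy+y^2,\label{eq:E4}\\
B_1=\frac{2\eta(4\tau)^2}{\eta(2\tau)},\quad
B_2=\frac{\eta(\tau)^2}{\eta(2\tau)},\quad
B_0B_1B_2=2\eta(2\tau)^3,\label{eq:prod}\\
4(\ell_1-\ell_0)=z,\quad4(\ell_1-\ell_2)=x,\quad
4(\ell_0-\ell_2)=y.\label{eq:der}
\end{gather}
By \eqref{eq:prod} we have $B_0B_1B_2^4=2\eta^6$. Its logarithmic
derivative and \eqref{eq:der} give
\begin{equation}\label{eq:E2}
12(\ell_0+\ell_1)=E_2+2(x+y).
\end{equation}
The series $P_\lambda$ in \eqref{eq:main} are defined by
\begin{equation}\label{eq:P}
P_0=E_4(2\tau),\qquad P_0+P_{even}+P_{odd}=E_4(\tau/2),
\end{equation}
where $P_{odd}$ consists of the terms with non-integral exponent.

For $m,n\in\Z$, let $T_{m,n}$ be the sum of $q^{|w|^2}$ over all
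$w\in(\Z+n/2)^8$ with $\sum w_i\equiv m\bmod2$. Changing the sign of a
half-integral coordinate changes $\sum w_i$ by an odd integer. Hence
\begin{equation}\label{eq:T}
T_{m,n}=\tfrac12y^2\quad(n\text{ odd}),\qquad\text{while}\qquad
T_{m,n}=\tfrac12(x^2+(-1)^mz^2)\quad(n\text{ even}).
\end{equation}

\begin{lem}\label{lem:theta}
$$
\Theta_{v_0}=P_0=x^2-xy+y^2,\quad
\Theta_{v_{even}}=\frac{P_{even}}{135}=xy,\quad
\Theta_{v_{odd}}=\frac{P_{odd}}{120}=\frac{\sqrt{xy}\,(x+y)}2.
$$
\end{lem}

\begin{proof}
Realize $E_8$ as the set of vectors in $\Z^8\cup(\Z+\frac12)^8$ with even
sum. The Weyl group is transitive on the vectors of norm 4 and on those
of norm 2, so we may take $v_{even}=(2,0^7)$ and $v_{odd}=(1,1,0^6)$.
The three theta series are then $T_{0,0}+T_{0,1}$, $T_{1,0}+T_{1,1}$ and,
by the same change of sign, $\frac12(B_0^6B_1^2+B_0^2B_1^6)$.
The Weyl orbits of the $v_\lambda$ partition $E_8/2E_8$ into sets of
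sizes $1,135,120$. So
$E_4(\tau/2)=\Theta_{v_0}+135\Theta_{v_{even}}+120\Theta_{v_{odd}}$,
which identifies the $P_\lambda$.
\end{proof}

For $i,j\in\{0,1\}$ we set
$$
R_{i,j}:=\frac12\sum_{a\in\Z+i/2}\ \sum_{b\in\Z+j/2}
\bigl(\sgn(a+b)-\sgn a\bigr)(a+b)\,q^{b^2-a^2}.
$$
We never need to evaluate these series. One combination of them is
enough, and it yields to a change of variables in the style of Liouville.

\begin{lem}\label{lem:R}
$B_iR_{i,1-i}-B_{1-i}R_{i,i}=DB_{1-i}$.
\end{lem}

\begin{proof}
Let $\sigma(a,b)$ be $\sgn(a+b)$ if $a+b\ne0$, and $\sgn a$ otherwise.
We may replace the first factor in $R_{i,j}$ by $\sigma(a,b)-\sgn a$.
This vanishes unless $|b|>|a|$, so each power of $q$ below receives only
finitely many nonzero terms. Since $\sum kq^{k^2}=0$ over both $\Z$ and
$\Z+\frac12$, the left hand side equals
$$
\frac12\sum_{a,b\in\Z+i/2}\ \sum_{k\in\Z+(1-i)/2}
\bigl(\sigma(a,k)-\sigma(a,b)\bigr)(a+b+k)\,q^{b^2+k^2-a^2}.
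$$
Put $m=a+b$, $n=a+k$ and $s=a+b+k$. These range independently over $\Z$,
$\Z+\frac12$ and $\Z+\frac{1-i}2$. The exponent is $s^2-2mn$, and
$a=m+n-s$. The terms with $m\ne0$ cancel under $s\mapsto-s$. The terms
with $m=0$ give
\[
\sum_s sq^{s^2}\cdot\frac12\sum_n\bigl(\sgn n-\sgn(n-s)\bigr)
=\sum_s s^2q^{s^2}.\qedhere
\]
\end{proof}

\section{Moduli spaces on rational elliptic surfaces}

\subsection{Definition of invariants}

We call an ample class $L$ {\it suitable} for $(c,\Delta)$ if
$$
\xi\cdot L\ne0\quad\text{and}\quad(\xi\cdot L)(\xi\cdot f)\ge0
\qquad\text{whenever }0\ne\xi\in\Lambda+c/2,\ \xi^2\ge-\Delta.
$$
A general ample class plus a large multiple of $f$ is suitable
\cite[\S5.3]{HL}, and the polarizations of \cite{Y3} are of this kind.
We define $M(c,\Delta)$ with any suitable $L$. Its Euler characteristic
will turn out not to depend on the choice.

We also use the class $J:=f+C$. It is nef, and $C$ is the only
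irreducible curve of $J$-degree zero, because the fibers are irreducible.
There is an orthogonal decomposition
\begin{equation}\label{eq:lattice}
\Lambda=\Z J\oplus\Z C\oplus E_8,\qquad J^2=1,\quad C^2=-1,\quad
J\cdot f=C\cdot f=1.
\end{equation}

A constructible set of points in an algebraic stack with affine
stabilizers is in constructible bijection with a scheme of finite type.
It therefore has an Euler characteristic, in which automorphisms are
ignored. The resulting integral $\int$ of constructible functions can be
computed fiber by fiber \cite[\S\S4.2, 4.3]{J1}. We apply this to
isomorphism classes of sheaves and of pairs, together with two standard
facts.
\begin{enumerate}
\item[(T)] If $\C^*$ acts on a variety $S$, then
$\chi(S)=\chi(S^{\C^*})$.
\item[(U)] Let $E$ be an indecomposable sheaf, and let $\Aut(E)/\C^*$ act
on a variety $S$. Then the set of orbits has Euler characteristic
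$\chi(S)$. Indeed the group is unipotent, so the orbits are affine spaces.
\end{enumerate}

Let $E$ be torsion free of rank two. The {\it type} of a saturated rank
one subsheaf $I\subset E$ is $\xi=c_1(I)-c_1(E)/2$. The colengths of $I$
and $E/I$ in their double duals add up to $\Delta(E)+\xi^2$, so
$\xi^2\ge-\Delta(E)$. The saturated subsheaves of type $\xi$ form an open
subset of $\PP\Hom(\cO(\xi+c_1(E)/2),E^{\vee\vee})$. Let $s_\xi(E)$ be
its Euler characteristic.

\begin{defn}
For $L$ ample or $L=J$, the {\it weight} of $E$ is
$$
\phi_L(E):=1-\sum_{\xi\cdot L>0}s_\xi(E)
-\frac12\sum_{\xi\cdot L=0}s_\xi(E).
$$
\end{defn}

The weight depends only on $E^{\vee\vee}$. It is 1 if $E$ is
$\mu_L$-stable. It is 0 if $E$ is not $\mu_L$-semistable, for then exactly
one saturated subsheaf has $\xi\cdot L\ge0$. It is also 0 if
$E^{\vee\vee}$ is decomposable: by (T) only the two summands contribute,
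and their types are opposite.

Fix $c$ and $\Delta$. For ample $L$ the function $\phi_L$ is
constructible, since $\mu_L$-semistable sheaves are bounded
\cite[\S3.3]{HL}. Moreover
\begin{equation}\label{eq:diff}
\phi_L-\phi_J=-\frac12\sum_\xi d(\xi)s_\xi,\qquad
d(\xi):=\sgn(\xi\cdot L)-\sgn(\xi\cdot J).
\end{equation}
If $d(\xi)\ne0$, then $\xi$ is orthogonal to a point of the segment
$[J,L]$. By the Hodge index theorem, $\xi^2<0$ for such $\xi$, and only
finitely many of them have $\xi^2\ge-\Delta$. Each $s_\xi$ is supported
on a bounded family of extensions. So $\phi_J$ is constructible too.

\begin{defn}
Let $\mathcal B(c,\Delta)$ be the set of isomorphism classes of
indecomposable rank two vector bundles with invariants $(c,\Delta)$. We set
$$
V_c^L:=\sum_\Delta q^\Delta\int_{\mathcal B(c,\Delta)}\phi_L.
$$
We define $V_c$ by the same sum, taking $L$ suitable for $(c,\Delta)$ in
each term, and subtracting the constant $\frac14$ if $c\in2\Lambda$.
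\end{defn}

These series depend only on $c$ modulo $2\Lambda$. By Bogomolov's
inequality and \eqref{eq:diff}, only $\Delta\ge0$ occurs.

\subsection{Relations between the invariants}

\begin{lem}\label{lem:wall}
Let $c=v+iJ+jC$ with $v\in E_8$ and $i,j\in\{0,1\}$. Put $\epsilon=1$ if
$v+iJ\in2\Lambda$, and $\epsilon=0$ otherwise. Then
$$
V_c=V_c^J+R_{i,j}\Theta_v-\tfrac14\epsilon B_j.
$$
In particular $V_c$ does not depend on the suitable polarizations chosen.
\end{lem}

\begin{proof}
Let $L$ be ample and $d(\xi)\ne0$. Choose $L'\in[J,L]$ orthogonal to
$\xi$. An effective divisor of $L'$-degree zero is a multiple of $C$.
Also $H^2(\cO(\pm2\xi))=0$ by Serre duality, since $L'\cdot f>0$.
Consider extensions
$$
0\to N\to E\to N'\otimes I_Z\to0,\qquad
N=\cO(c/2+\xi),\quad N'=\cO(c/2-\xi),
$$
with $E$ locally free and $Z$ of length $\Delta+\xi^2$.

If $E=N_1\oplus N_2$, then the extension splits. Indeed $E$ is
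$\mu_{L'}$-semistable, so $N,N_1,N_2$ have the same $L'$-degree. As $N$ is
saturated, one component $N\to N_k$ does not vanish along $C$, and this
component must be an isomorphism. Hence, by (U),
$\int_{\mathcal B(c,\Delta)}s_\xi$ is the Euler characteristic of the set
of non-split extensions as above, taken up to scalars.

If $\Delta+\xi^2=0$, this set is $\PP H^1(\cO(2\xi))$.
If $\Delta+\xi^2>0$, fix $Z$. The linear map
$$
\Ext^1(N'\otimes I_Z,N)\to H^0(\mathcal Ext^1(N'\otimes I_Z,N))
\cong H^0(\mathcal Ext^1(I_Z,\cO))
$$
is onto because $H^2(\cO(2\xi))=0$, and the image of a class decides
whether $E$ is locally free. So our set is fibered in affine spaces over
a subset of $\PP H^0(\mathcal Ext^1(I_Z,\cO))$ which depends only on $Z$.
The contributions of $\xi$ and $-\xi$ to \eqref{eq:diff} therefore cancel.

By Riemann--Roch, $h^1(\cO(2\xi))=h^0(\cO(2\xi))-1-2\xi^2-\xi\cdot f$.
Since $d$ is an odd function, we get
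$$
V_c^L-V_c^J=\frac12\sum_{\xi\in\Lambda+c/2}
d(\xi)\bigl(\xi\cdot f-h^0(\cO(2\xi))\bigr)q^{-\xi^2}.
$$
Now take $L$ suitable. In the terms with $\xi\cdot f$ we may replace
$\sgn(\xi\cdot L)$ by $\sgn(\xi\cdot f)$. Writing $\xi=aJ+bC+w$ as in
\eqref{eq:lattice}, we see that these terms sum to $R_{i,j}\Theta_v$.
The terms with $h^0$ occur only for $\xi=bC$ with $b>0$, where
$h^0=d(\xi)=1$. Together with the constant in the definition of $V_c$,
they give $-\frac14\epsilon B_j$.
\end{proof}

\begin{lem}\label{lem:hecke}
If $c\cdot C=0$, then $V_c^J/B_0=V_{c+C}^J/B_1$.
\end{lem}

\begin{proof}
For a bundle $E$, write $E|_C$ as a sum of two line bundles, and let
$m(E)$ be the number of them which are trivial. For $k\in\Z$ put
$$
Q_k:=\sum_nq^n\int m\,\phi_J,
$$
where we integrate over bundles with $c_1=c+kC$ and $c_2=n$.
By (T), the degree zero line subbundles of $E|_C$ form a variety of Euler
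characteristic $m(E)$, and so do its degree zero quotient line bundles.
Decomposable bundles have weight zero. So by (U), $Q_k$ is the weighted
count of bundles with such a subbundle, and also of bundles with such a
quotient.

Given a degree zero line subbundle $N\subset E|_C$, let
$E':=\ker(E\to E|_C/N)$. This bundle has the quotient $E'/E(-C)=N$, and
$$
c_1(E')=c_1(E)-C,\qquad c_2(E')=c_2(E)-\deg N=c_2(E).
$$
The construction is a bijection between the two kinds of pairs, with
inverse $E=\ker(E'\to N)(C)$. Saturated subsheaves of $E$ and of $E'$
correspond under $I\mapsto I\cap E'$, and their types differ by
$\pm C/2$. Since $J\cdot C=0$, we have $\phi_J(E')=\phi_J(E)$.
Hence $Q_k=Q_{k-1}$ for all $k$.

Finally $\sum_{r\in\Z}m(E(rC))=2$ for every $E$. Therefore, for $j=0,1$,
\[
2V^J_{c+jC}=\sum_{k\equiv j\ (2)}q^{(k^2-c^2)/4}Q_k
=q^{-c^2/4}Q_0\,B_j.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
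For $v\in E_8$ and $i\in\{0,1\}$,
$$
B_iV_{v+if+C}-B_{1-i}V_{v+if}=\Theta_v\,DB_{1-i}.
$$
\end{prop}

\begin{proof}
By Lemmas \ref{lem:wall} and \ref{lem:hecke},
$(V_{v+iJ+jC}-R_{i,j}\Theta_v)/B_j$ does not depend on $j$.
Modulo $2\Lambda$, the class $v+iJ+jC$ is $v+if$ for $j=i$, and $v+if+C$
for $j=1-i$. Now apply Lemma \ref{lem:R}.
\end{proof}

We set $W_k:=V_{C+kf}$ for $k\in\Z/2\Z$.

\begin{lem}\label{lem:transl}
For $v\in E_8$ we have $V_{v+if+C}=W_{i+|v|^2/2}$.
If $v\notin2E_8$, then $V_{v+f}=V_v$.
\end{lem}

\begin{proof}
For $w\in E_8$, the class $C_w:=C+w+\frac12|w|^2f$ satisfies $C_w^2=-1$
and $C_w\cdot f=1$. It is effective by Riemann--Roch, so it is a section
plus $n$ fibers, and $C_w^2=-1$ forces $n=0$. Let $t_w\in\Aut X$ be the
fiberwise translation taking $C$ to $C_w$. It fixes $f$, and so preserves
suitability. Thus $V_{t_w(c)}=V_c$, and taking $w=v$ gives the first
claim.

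A translation acts trivially on $f^\perp/\Z f$, which is $\Pic^0$ of the
generic fiber. Since $t_w(v)\cdot C_w=v\cdot C=0$, it follows that
$t_w(v)=v-(v\cdot w)f$. If $v\notin2E_8$, we can choose $w$ with
$v\cdot w$ odd, because $E_8$ is unimodular.
\end{proof}

\subsection{Euler characteristics of moduli spaces}

G\"ottsche's formula \cite{G1} for $X$ states that
$\sum_n\chi(X^{[n]})q^n=\prod_{n>0}(1-q^n)^{-12}$. Hence
\begin{equation}\label{eq:hilb}
\sum_{n,n'}\chi(X^{[n]}\times X^{[n']})q^{n+n'}=q/\eta^{24}.
\end{equation}

\begin{prop}\label{prop:gies}
Unless $c\in2\Lambda$ and $\Delta$ is even, $\chi(M(c,\Delta))$ is the
coefficient of $q^{\Delta-1}$ in $V_c/\eta^{24}$.
\end{prop}

\begin{proof}
Let $L$ be suitable. For a rank two bundle $F$ we have
$\sum_n\chi(\Quot(F,n))q^n=q/\eta^{24}$. Indeed, the fibers of
$\Quot(F,n)\to S^nX$ do not depend on $F$, and for $F=\cO^{\oplus2}$ we
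can apply (T) and \eqref{eq:hilb}. Let $\mathcal T$ be the set of
indecomposable torsion free sheaves with invariants $(c,\Delta)$.
Integrating along $E\mapsto E^{\vee\vee}$ and using (U), we find that
$\int_{\mathcal T}\phi_L$ is the coefficient of $q^{\Delta-1}$ in
$V_c^L/\eta^{24}$. If $c\notin2\Lambda$, no type is orthogonal to $L$.
Then $\phi_L$ is the characteristic function of $M(c,\Delta)$, and we are
done.

Let $c=0$ and let $\Delta$ be odd. The only type orthogonal to $L$ is $0$.
Call a saturated subsheaf of this type {\it positive} or {\it negative}
according as its colength is greater or less than $\Delta/2$, and write
$s_0=s^++s^-$ accordingly. A $\mu_L$-semistable sheaf is Gieseker stable
unless it has a negative subsheaf. Such a subsheaf is unique, since it
gives the Harder--Narasimhan filtration. So the characteristic function
of $M(0,\Delta)$ is $\phi_L+\frac12(s^+-s^-)$.

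By (U), $\int_{\mathcal T}s^\pm$ counts the non-split extensions of one
ideal sheaf by another, up to scalars, except those whose middle term is
decomposable. Such a middle term is $\mu_L$-semistable, so it is
$I_Z\oplus I_{Z'}$ with lengths $|Z|>|Z'|$. Its saturated subsheaves of
type $0$ form a $\PP^1$. If $I_Z\subset I_{Z'}$, all of them are direct
summands. Otherwise, those different from the two summands form one orbit
under automorphisms. They are isomorphic to $I_Z\cap I_{Z'}$, so they are
positive and are not direct summands. Thus this middle term accounts for
$1-\hom(I_Z,I_{Z'})$ exceptions, and
$$
\int_{\mathcal T}(s^+-s^-)=\int_{(Z,Z')}
\Bigl(\ext^1(I_{Z'},I_Z)-\ext^1(I_Z,I_{Z'})-1+\hom(I_Z,I_{Z'})\Bigr),
$$
where $|Z|>|Z'|$ and $|Z|+|Z'|=\Delta$. Both groups $\Ext^2$ vanish, as
does $\Hom(I_{Z'},I_Z)$, and both Euler forms equal $1-\Delta$. So the
integrand is $-1$. By \eqref{eq:hilb}, $\frac12\int_{\mathcal T}(s^+-s^-)$
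is the coefficient of $q^{\Delta-1}$ in $-\frac14\eta^{-24}$. This is the
contribution of the constant in the definition of $V_0$.
\end{proof}

\section{Computation of $\wZ_{v_\lambda}$}

\subsection{Solution of the linear equations}

Put $\rho:=B_0/B_1$. For $v\in E_8$ and $k=|v|^2/2$,
Proposition \ref{prop:key} and Lemma \ref{lem:transl} give
\begin{equation}\label{eq:two}
V_v=\rho W_k-\ell_1\Theta_v,\qquad
V_{v+f}=\rho^{-1}W_{k+1}-\ell_0\Theta_v.
\end{equation}
For $v=v_{even}$ and $v=v_{odd}$ the two left hand sides agree.
By \eqref{eq:der} and Lemma \ref{lem:theta}, this says that
$$
\rho W_0-\rho^{-1}W_1=\tfrac14xy(x-y),\qquad
\rho W_1-\rho^{-1}W_0=\tfrac18\sqrt{xy}\,(x^2-y^2).
$$
The determinant $\rho^2-\rho^{-2}$ is nonzero. Using
$\rho^2=x/\sqrt{xy}$, we check at once that the solution is
\begin{equation}\label{eq:W}
\rho W_0=\tfrac18xy(3x+y),\qquad\rho^{-1}W_1=\tfrac18xy(x+3y).
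\end{equation}
Now \eqref{eq:two} gives every $V_v$ and $V_{v+f}$. For example,
\begin{equation}\label{eq:V0}
V_0=\tfrac18xy(3x+y)-\tfrac12\ell_1(x^2+y^2+z^2).
\end{equation}

\subsection{The convention for $M(0,2n)$}

Write $X$ as a blow-up of $\PP^2$, with line class $H$ and exceptional
classes $C_1,\dots,C_9$. Put $g:=H-C_1$, $u:=t^2q$ and
$\zeta_b(u):=(1-u)^{-1}(1-tu)^{-b}(1-t^2u)^{-1}$.
For even $\Delta$, the number $\chi(M(0,\Delta))$ is {\it defined} in
\cite{Y3} as the value at $t=1$ of the coefficient of $q^\Delta$ in
\begin{multline}\label{eq:conv}
\frac{\bigl(\sum_{n\in\Z}t^nu^{n^2}\bigr)^8}{(t+1)(t-1)^2}
\prod_{a>0}\frac{\zeta_2(t^{-2}u^a)\zeta_2(u^a)}{(1-u^a)^{16}}\\
+\frac{\prod_{a>0}\zeta_{10}(t^{-1}u^a)^2}{t(t-1)}
\Biggl(\sum_{\xi\cdot g>0>\xi\cdot f}-\sum_{\xi\cdot g\le0<\xi\cdot f}
-\frac12\sum_{\xi\cdot g=\xi\cdot f=0}\Biggr)u^{-\xi^2}t^{-\xi\cdot f}.
\end{multline}
Here $\xi\in\Lambda$, and each coefficient is summed to a rational
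function of $t$. We need no geometric property of this series.

\begin{lem}\label{lem:conv}
The value of \eqref{eq:conv} at $t=1$ is $qV_0/\eta^{24}$.
\end{lem}

\begin{proof}
Divide \eqref{eq:conv} by $\prod_a\zeta_{10}(t^{-1}u^a)^2$, whose value
at $t=1$ is $q/\eta^{24}$. We must show that the quotient tends to $V_0$.
The limit is taken coefficientwise, so we may write $q$ for $u$.
From now on, sums over $m,n$ run over positive integers.
The first term of the quotient is
\begin{multline*}
\frac{\bigl(\sum_{k\in\Z}t^kq^{k^2}\bigr)^8}{(t+1)(t-1)^2}
\prod_{a>0}\frac{(1-q^a)^2}{(1-t^2q^a)(1-t^{-2}q^a)}\\
=\frac{x^2}{(t+1)(t-1)^2}
+2x^2\Bigl(\ell_0+\sum_{m,n}mq^{mn}\Bigr)+O(t-1).
\end{multline*}

For $\xi=dH-\sum d_iC_i$, put $\mu=\xi\cdot f$, $\nu=\xi\cdot g$ and
$w=(d_i-\nu/2)_{2\le i\le9}$. Then $-\xi^2=|w|^2-\mu\nu$. For given $\mu$
and $\nu$, the vector $w\in(\Z+\nu/2)^8$ is subject only to
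$\sum w_i\equiv\mu+\nu\bmod2$. So the sum over $w$ is
$T_{\mu+\nu,\nu}=T_{\mu,\nu}$. By \eqref{eq:T}, the terms with $\nu=0$
give
$$
-\frac1{t(t-1)}\Bigl(\frac12T_{0,0}+\sum_mt^{-m}T_{m,0}\Bigr)
=-\frac{(t+1)x^2}{4t(t-1)^2}-\frac{z^2}{4t(t+1)}.
$$
In the other terms we pair $\xi$ with $-\xi$. The limit of the quotient
is therefore
$$
Y:=2x^2\Bigl(\ell_0+\sum_{m,n}mq^{mn}\Bigr)-\frac{x^2+z^2}8
+2\sum_{m,n}mq^{mn}T_{m,n}.
$$
The logarithmic derivatives of \eqref{eq:prod} read
\begin{gather*}
\sum_{m,\;n\text{ even}}(-1)^mmq^{mn}=\frac18-\frac{\ell_1}2,\qquad
\sum_{m,\;n\text{ odd}}mq^{mn}=-\frac{\ell_2}2,\\
\sum_{m,\;n\text{ even}}mq^{mn}=\frac1{24}-\frac{\ell_0+\ell_1+\ell_2}6,
\end{gather*}
where the parity condition is on $n$ alone. Hence
$2Y=(3\ell_0-3\ell_2-\ell_1)x^2-\ell_2y^2-\ell_1z^2$.
By \eqref{eq:der} and \eqref{eq:V0}, this is $2V_0$.
\end{proof}

\subsection{Main results}

\begin{thm}[Yoshioka]\label{thm:main}
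The formulas \eqref{eq:main} hold, for every choice of $v_{even}$,
$v_{odd}$ and of suitable polarizations. Thus $\wZ_\lambda$ becomes the
partition function of \cite{MNVW} when $E_2$ is replaced by
$E_2-3/(\pi\operatorname{Im}\tau)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gies} and Lemma \ref{lem:conv} we have
$\wZ_c=V_c/\eta^{24}$, so Proposition \ref{prop:key} is the relation
\eqref{eq:intro}. Add the two equations \eqref{eq:two} for $v=v_\lambda$
and use \eqref{eq:E2}. We obtain
$$
-24\eta^{24}\wZ_\lambda-E_2\Theta_v
=2(x+y)\Theta_v-12(\rho W_k+\rho^{-1}W_{k+1}).
$$
By \eqref{eq:W} and Lemma \ref{lem:theta}, the right hand side is
$$
\begin{cases}
2(x+y)(z^2-2xy)&(\lambda=0),\\
-4xy(x+y)&(\lambda=even),\\
-\frac12\sqrt{xy}\,(x^2+14xy+y^2)&(\lambda=odd).
\end{cases}
$$
By \eqref{eq:dup} we have $\theta_2^4=4\sqrt{xy}$,
$\theta_3^4+\theta_4^4=2(x+y)$ and $\theta_3^4\theta_4^4=z^2$.
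Together with \eqref{eq:E4} and Lemma \ref{lem:theta}, this gives
\eqref{eq:main}.
\end{proof}

\begin{rem}
The same equations give the two companion formulas recorded in
\cite{Y3}. From \eqref{eq:two} and \eqref{eq:W} we get $V_f-V_0=z^3/4$
and $W_0+W_1=(\theta_2\theta_3/2)^6$, that is,
$$
\wZ_{v_0+f}-\wZ_{v_0}=\frac1{4\eta(2\tau)^{12}},\qquad
\wZ_C+\wZ_{C+f}=\frac1{\eta(\tau/2)^{12}}.
$$
The second, which concerns odd fiber degree, is quoted in \cite{Y3} from
separate work.
\end{rem}

\end{document}
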